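\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\N{\mathbb N}\def\Z{\mathbb Z}\def\R{\mathbb R}
\def\cA{\mathcal A}\def\cE{\mathcal E}\def\cI{\mathcal I}
\def\cN{\mathcal N}\def\cP{\mathcal P}\def\cS{\mathcal S}
\def\e{\mathbf e}\def\eps{\varepsilon}\def\bj{\mathbf j}
\def\fl#1{\lfloor#1\rfloor}\def\LL{\lessapprox}

\title[Squares in Piatetski-Shapiro sequences]{The range of the asymptotic formula for squares in Piatetski-Shapiro sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the expected asymptotic formula for the number of solutions to $\fl{n^c}=sm^2$, $n\le N$, for $1<c<19/17$, with a power saving. The range available from published exponent pairs is $1<c<21/19$. We also show that there are infinitely many solutions for $1<c<9/8$. The formula does not extend to all $1<c<2$: for $c=4/3$ the number of squares is asymptotic to $\frac52N^{1/3}$, rather than the expected $\frac32N^{1/3}$.
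\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and formulation of the problem}

The arithmetic study of the sequences
$$
\N^c=(\fl{n^c})_{n\in\N}\qquad(c>1,\ c\notin\N),
$$
called \emph{PS-sequences}, goes back to Piatetski-Shapiro~\cite{PS}. Liu, Shparlinski and Zhang~\cite{LSZ} asked how often their terms are squares. For $s,N\in\N$, let $Q_c(s;N)$ count the solutions to
$$
\fl{n^c}=sm^2,\qquad n\le N,\quad m,n\in\N.
$$
For fixed $s$ and $1<c<2$, the density of $\N^c$ suggests that
\begin{equation}\label{eq:conj}
Q_c(s;N)=\Bigl(\frac1{2-c}+o(1)\Bigr)s^{-1/2}N^{1-c/2}.
\end{equation}

By~\cite[Theorem~2.1]{LSZ}, an exponent pair $(\kappa,\lambda)$ gives~\eqref{eq:conj} for $c<2/(1+\kappa+\lambda)$. The pair $(9/56,37/56)$ leads to $c<56/51$, and the pair $(13/84+\eps,55/84+\eps)$ of Bourgain~\cite{Bou} to $c<21/19\approx1.1053$. As far as we know, no wider range follows from the literature. The recent pairs of Wang~\cite{Wang} are suited to much shorter sums, and the improvement of W.~Zhang~\cite{Zha} concerns the average over $s$.

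Here we widen the range of~\eqref{eq:conj}, and we show that it is not the whole interval $(1,2)$, even for $s=1$.

\subsection{Notation}

We put $\e(t)=\exp(2\pi it)$ and $t_+=\max\{t,0\}$, and write $\|t\|$ for the distance from $t$ to $\Z$. Constants implied by $O$, $\ll$ and $\asymp$ may depend on $c$, $\eps$, orders of derivatives and fixed auxiliary objects. We write $h\sim H$ for $H\le h<2H$.

The notation $U\LL V$ means that $U\ll VN^\eps$ for every $\eps>0$. In Sections~\ref{sec:short} and~\ref{sec:mon}, the role of $N$ is played by $L$ and $M$, respectively. These parameters are assumed to be large.

Fractions $a/q$ are reduced. We often use that an interval of length $\delta$ contains at most $1+Q^2\delta$ of them with $q\le Q$.

\section{Main Results}

\subsection{Results for $c$ close to $1$}

\begin{theorem}\label{thm:asymp}
Let $1<c\le17/15$. Uniformly for $1\le s\le N^{c-1}$, we have
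$$
Q_c(s;N)=\frac1{2-c}s^{-1/2}N^{1-c/2}+O\bigl(s^{-3/11}N^{(3+6c)/22+o(1)}\bigr)
$$
as $N\to\infty$.
\end{theorem}

Throughout this range the error is smaller than the term $s^{-55/194}N^{(26+55c)/194}$ given by~\cite{LSZ} and~\cite{Bou}. In particular:

\begin{cor}
The formula~\eqref{eq:conj} holds for every fixed $s$ and $1<c<19/17\approx1.1176$.
\end{cor}

To obtain this range from~\cite{LSZ} one would need an exponent pair with $\kappa+\lambda\le15/19$, whereas Bourgain's has $\kappa+\lambda=17/21$. We instead estimate the relevant exponential sums on average over the Fourier frequency, see Lemma~\ref{lem:mean}.

The transformation of short sums and the matrix argument in our proof are those of Bombieri and Iwaniec~\cite{BI}, see also~\cite{Hux}. Families of sums were treated in this way by Huxley and Watt~\cite{HW}, and decoupling was brought into the method in~\cite{Bou}. In place of the double large sieve we use an inequality for truncated squares of short sums, Lemma~\ref{lem:model}. Its proof borrows the high--low decomposition of Guth, Maldague and Wang~\cite{GMW}, the use of cone decoupling in restricted projection problems~\cite{GGW}, and the iteration in small steps of Pramanik and Seeger~\cite{PrSe}.

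For the existence of solutions, a short argument with quadratic residues goes further.

\begin{theorem}\label{thm:inf}
For any $1<c<9/8$ and $s\in\N$, the equation $\fl{n^c}=sm^2$ has infinitely many solutions.
\end{theorem}

\subsection{Results for $c=4/3$}

Here~\eqref{eq:conj} predicts $\frac32N^{1/3}$ squares. This is false.

\begin{theorem}\label{thm:43}
As $N\to\infty$, we have
$$
Q_{4/3}(1;N)=\bigl(5/2+o(1)\bigr)N^{1/3}.
$$
\end{theorem}

The cubes $n$ give $\fl{N^{1/3}}$ solutions. We show that the other solutions already account for the whole predicted main term. They are integer points with $0<n^2-m^3\ll m$. For the number of such points with $m\le M$, Elkies~\cite{Elk} proved the bound $O(M^{1/2}\log M)$, see also Young~\cite{You}. We combine Elkies's use of the symmetric square with the approach of Elkies and McMullen~\cite{EM} to $\sqrt n$ modulo~$1$.

\begin{remark}
The largest $c_0$ such that~\eqref{eq:conj} holds for $s=1$ and all $1<c<c_0$ thus satisfies $19/17\le c_0\le4/3$. The exponent pair conjecture implies $c_0=4/3$. We have not been able to prove this unconditionally.
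\end{remark}

\section{Preparations}

\subsection{Some general statements}

We need the decoupling theorem of Bourgain, Demeter and Guth~\cite{BDG} for the twisted cubic.

\begin{lemma}\label{lem:BDG}
Let $f_1,\dots,f_\nu$ be Schwartz functions on $\R^3$, with $\widehat f_i$ supported within distance $\nu^{-3}$ of $\{(u,u^2,u^3):(i-1)/\nu\le u\le i/\nu\}$. Then for any $\eps>0$,
$$
\Bigl\|\sum_if_i\Bigr\|_{12}\ll\nu^\eps\Bigl(\sum_i\|f_i\|_{12}^2\Bigr)^{1/2}.
$$
\end{lemma}

The next result is due to Burgess~\cite{Bur}.

\begin{lemma}\label{lem:Bur}
For any $\eps>0$ and any sufficiently large prime $q$, the Legendre symbol modulo $q$ takes both values $\pm1$ on every interval of length $q^{1/4+\eps}$.
\end{lemma}

We also use a theorem of Mozes and Shah~\cite[Theorem~1.1]{MS}, which rests on Ratner's measure classification.

\begin{lemma}\label{lem:MS}
Let $\Gamma$ be a discrete subgroup of a connected Lie group $G$. Let $\mu_i$ be probability measures on $G/\Gamma$, invariant and ergodic under one-parameter unipotent subgroups $\mathcal U_i$, which converge weakly to a probability measure $\mu$. Then the support of $\mu$ is a single orbit of the stabiliser of $\mu$, and this stabiliser contains a conjugate of $\mathcal U_i$ for every large $i$.
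\end{lemma}

\subsection{Truncated squares of short sums}\label{sec:short}

Let $B,R\in\N$ and $L=BR$. For $b\ge1/2$ we have the Poisson kernel
$$
\Pi_b(\theta)=\sum_{d\in\Z}\exp(-|d|/b)\e(d\theta)\asymp\frac b{1+b^2|\e(\theta)-1|^2}.
$$
For a smooth real function $\varphi$ on $[1,B]$, put
\begin{align*}
G_b(\varphi)&=\frac1B\int_0^1\Pi_b(\theta)\Bigl|\sum_{l=1}^B\e(\varphi(l)+\theta l)\Bigr|^2d\theta\\
&=\frac1B\sum_{l,l'=1}^B\exp(-|l-l'|/b)\,\e(\varphi(l)-\varphi(l')).
\end{align*}

\begin{lemma}\label{lem:G}
Let $1\le b'\le b\le B$. Then $G_b(\varphi)\ll b$, and:
\begin{enumerate}
\item[(i)] with the supremum taken over nonzero $u\in\ell^2(\Z)$,
$$
G_b(\varphi)\asymp\frac bB\sup_u\frac{|\sum_{l=1}^Bu_l\e(\varphi(l))|^2}{\sum_l(|u_l|^2+b^2|u_{l+1}-u_l|^2)};
$$
\item[(ii)] if $\varphi_1'-\varphi_2'\ll1/b$, then $G_b(\varphi_1)\asymp G_b(\varphi_2)$;
\item[(iii)] $\int_0^1\Pi_{b'}(\theta)G_b(\varphi+\theta l)\,d\theta\ll G_{b'}(\varphi)$;
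\item[(iv)] $\int_0^2\int_0^1|G_b(\varphi+\theta_1l+\theta_2l^2/2)-1|^2d\theta_1d\theta_2\ll b/B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first bound is clear from the double sum. Part~(i) follows from Parseval's identity and duality. For~(ii), extend $\varphi_1-\varphi_2$ continuously by constants. Multiplying $u$ by $\e(\varphi_1-\varphi_2)$ then changes the denominator in~(i) by a bounded factor. The integral in~(iii) equals $G_{b''}(\varphi)$ with $1/b''=1/b+1/b'$, and $\Pi_{b''}\asymp\Pi_{b'}$. Part~(iv) follows from orthogonality, since the vectors $(l-l',l^2-l'^2)$ with $l\ne l'$ are distinct.
\end{proof}

For $z=(z_0,z_1,z_2,z_3)\in\R^4$ with $z_2<0<z_3$, there is a unique function
$$
p_z(t)=x_0+x_1t+x_2\sqrt{t+x_3}\qquad(x_2,x_3>0)
$$
with $p_z^{(k)}(0)=z_k$ for $0\le k\le3$. For $t\ge0$, put $\Theta_tz=(p_z^{(k)}(t))_{0\le k\le3}$. Then $\Theta_{t+u}=\Theta_t\Theta_u$, and Taylor's formula gives
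\begin{equation}\label{eq:flow}
(\Theta_tz)_k=\sum_{i=k}^3z_i\frac{t^{i-k}}{(i-k)!}+t^{4-k}\phi_k(t,z_2,z_3)
\end{equation}
with smooth $\phi_k$. Below, $0\le t\le1$ and $(z_2,z_3)$ stays in a fixed compact subset of the open quadrant. There $\Theta_t$ and its inverse have bounded derivatives of each positive order.

We take $z_0$ modulo $1/R$ and use the measure $(R/B)\,dz$. We fix a cutoff $\chi(z)=\chi_1(z_1/B)\chi_2(z_2,z_3)$, with $\chi_1,\chi_2$ smooth and compactly supported, and define
$$
\cA F=\frac1L\sum_{0\le l<L}F\circ\Theta_{l/L}.
$$
Let $\eps>0$ be small and $\nu=\lceil L^\eps\rceil$.

\begin{lemma}\label{lem:dec}
Let $1/L\le r_0\le1$ and $r_0^{-3}\le X\le L$. Suppose that
$$
F(z)=\sum_\xi A_\xi(z_1,z_2,z_3)\e(\xi z_0),\qquad
\partial^{\bj}A_\xi\ll L\prod_{k=1}^3(Xr_0^k)^{j_k}
$$
for every multi-index $\bj$, where $\xi$ runs over the multiples of $R$ in an interval of length at most $X\nu^{-5}$, and $X/\nu\le|\xi|\le X$. Then
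$$
\|\chi\cA F\|_{12}\ll\nu^6r_0^{1/2}\max_{0\le t\le1}\|\chi\cdot F\circ\Theta_t\|_{12}+L^{-10}.
$$
\end{lemma}

\begin{proof}
We may assume that $r_0\le\nu^{-9}$, as otherwise the triangle inequality suffices. For $I=[t_0,t_0+r)\subseteq[0,1)$, put
$$
F_I=\frac\chi L\sum_{l/L\in I}F\circ\Theta_{l/L}.
$$
We claim that if $\nu^5r_0\le r\le\nu^{-4}$ and $I$ is cut into $\nu$ equal parts $I'$, then
\begin{equation}\label{eq:step}
\|F_I\|_{12}\ll\nu^\eps\Bigl(\sum_{I'}\|F_{I'}\|_{12}^2\Bigr)^{1/2}+L^{-100}.
\end{equation}

Take $\Theta_{t_0}z$ as the new variable $z$. The Jacobian is $\asymp1$, and the summands become $\widetilde\chi\cdot F\circ\Theta_{ru}$ with $0\le u<1$. The new cutoff $\widetilde\chi$ has bounded derivatives and does not depend on $z_0$. Fix $z_0$ and one of the frequencies, say $\Xi$, and put $v_k=\Xi r^kz_k/k!$ for $k=1,2,3$. Note that $|\Xi|r^3\ge\nu^{14}$. By~\eqref{eq:flow},
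\begin{align*}
\xi(\Theta_{ru}z)_0&=\xi z_0+\frac\xi\Xi\bigl(v_1u+v_2u^2+v_3u^3+\Xi r^4u^4\phi_0\bigr),\\
Xr_0^k(\Theta_{ru}z)_k&=\frac X\Xi\Bigl(\frac{r_0}r\Bigr)^k\Bigl(\sum_{i=k}^3\frac{i!\,v_iu^{i-k}}{(i-k)!}+\Xi r^4u^{4-k}\phi_k\Bigr)\quad(k\ge1).
\end{align*}
Both $\xi/\Xi-1$ and $(X/\Xi)(r_0/r)^k$ are $O(\nu^{-4})$. Moreover, for $|\bj|\ge1$,
$$
\partial_v^{\bj}(\Xi r^4\phi_k)\ll r(|\Xi|r^3)^{1-|\bj|}\le\nu^{-4|\bj|}.
$$
Hence each summand has the form
$$
\e(v_1u+v_2u^2+v_3u^3)A(v),\qquad\partial^{\bj}A\ll L^2\nu^{-4|\bj|},
$$
with $A$ supported on a set of volume $L^{O(1)}$. Therefore $\widehat A(\zeta)\ll L^{O(1)}(\nu^4|\zeta|)^{-j}$ for every $j$. Cutting $\widehat A$ off smoothly to $|\zeta|\le\nu^{-3}$ thus changes $A$ in $L^{12}$ by less than any fixed power of $1/L$. Lemma~\ref{lem:BDG} and integration over $z_0$ give~\eqref{eq:step}.

Now cut $[0,1)$ into $\nu^4$ equal parts, at the cost of a factor $\nu^2$ by Cauchy's inequality. Apply~\eqref{eq:step} at most $1/\eps$ times, until $r_0\le r<\nu^5r_0$. Each of the final $1/r$ intervals satisfies $\|F_I\|_{12}\ll r\max_t\|\chi\cdot F\circ\Theta_t\|_{12}$, and the result follows.
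\end{proof}

In the next lemma, nothing is assumed about the linear coefficients $\xi_i$.

\begin{lemma}\label{lem:model}
Fix $C>1$. Consider at most $P$ functions $\varphi_i$ with
\begin{equation}\label{eq:phi}
\varphi_i'(l)=\xi_i+\eta_il+x_iR\sqrt{l/L},
\end{equation}
where $\xi_i\in\R$, $0\le\eta_i\le1$ and $1/C\le x_i\le C$. Let $\cE$ count the pairs $(i,j)$ with $|\eta_i-\eta_j|\le1/(BL)$ and $|x_i-x_j|\le1/L$. Then for $\Lambda\ge1$,
\begin{multline*}
\frac1{PL}\sum_i\sum_{L/C\le l\le CL}\min\{G_B(\varphi_i(l+\cdot)),\Lambda\}\\
\LL1+\Bigl(\frac{\cE BL^2}{P^2}\Lambda^{10}\Bigl(\frac B{R^6}+\frac1{BR^2}\Bigr)\Bigr)^{1/12}.
\end{multline*}
\end{lemma}

\begin{proof}
Define $\varphi_z$ by $\varphi_z'(l)=Rp_z(l/L)$, and put $\Phi_b(z)=\min\{G_b(\varphi_z),\Lambda\}$. Adding $(\theta_1/R,B\theta_2)$ to $(z_0,z_1)$ adds $\theta_1l+\theta_2l^2/2$ to $\varphi_z$. By~\eqref{eq:flow} and Lemma~\ref{lem:G}(ii),
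\begin{equation}\label{eq:const}
\Phi_b(z')\asymp\Phi_b(z)\quad\text{if}\quad z_k'-z_k\ll R^{k}/(bR)\quad(0\le k\le3).
\end{equation}
Let $z(i,l)$ be the point $z$ with $p_z(t)=\varphi_i'(l+Lt)/R$, and put
$$
\Sigma_b=\frac1{PL}\sum_i\sum_{L/(2C)\le l\le CL}\cA\Phi_b(z(i,l)).
$$
Since $\Theta_{k/L}z(i,l)=z(i,l+k)$, the sum in the lemma is $O(\Sigma_B)$. For $\nu\le b\le B$ we compare $\Sigma_b$ with $\Sigma_{b/\nu}$. Put
$$
X=bR,\qquad r_0=\max\{1/R,X^{-1/3}\}.
$$

\emph{Low and high frequencies.} Let $\Psi$ be the convolution of $\Phi_b$, in the variables $z_1,z_2,z_3$, with a smooth nonnegative bump of mass $1$ whose width in $z_k$ is a small constant times $1/(Xr_0^k)$. For a multiplier $f$, let $\Psi[f]$ arise from $\Psi$ on multiplying the Fourier coefficient of $\e(dRz_0)$ by $f(d)$.

The Fej\'er multiplier $f_b(d)=(1-|d|/b)_+$ has a nonnegative kernel, which is $O(\Pi_b)$ everywhere and $\gg b$ for $|\theta|\le1/(2b)$. So $\Phi_b\ll\Psi[f_b]$ by~\eqref{eq:const}. The multiplier
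$$
f^*=(2-2/\nu)f_{2b/\nu}-(1-2/\nu)f_{b/\nu}
$$
agrees with $f_b$ for $|d|\le b/\nu$, and its kernel is $O(\Pi_{b/\nu})$. The concavity of $\min\{\cdot,\Lambda\}$, Lemma~\ref{lem:G}(iii) and~\eqref{eq:const} give $\Psi[f^*]\ll\Phi_{b/\nu}$. Cutting the support of $f_b-f^*$ into intervals of length at most $b\nu^{-5}$, we obtain
\begin{equation}\label{eq:hl}
\cA\Phi_b\ll\cA\Phi_{b/\nu}+\sum_F|\cA F|,
\end{equation}
with $O(\nu^5)$ functions $F$ as in Lemma~\ref{lem:dec}.

The multiplier of each $F$ vanishes at $d=0$, and its kernel has $L^1$-norm $O(\log L)$ by partial summation. We may therefore replace $\Phi_b$ by $\Phi_b-1$ in the definition of $F$. As $|\Phi_b(z)-1|^{12}\le\Lambda^{10}|G_b(\varphi_z)-1|^2$, Lemmas~\ref{lem:G}(iv) and~\ref{lem:dec} yield
\begin{equation}\label{eq:high}
\|\chi\cA F\|_{12}\ll\nu^7(r_0^6\Lambda^{10}b/B)^{1/12}.
\end{equation}

\emph{Passing from points to integrals.} Around each $z(i,l)$ take the box with half-sides $1/(2X),1/L,1/L,1/L$. Its measure is $8/(bBL^3)$. We choose $\chi$ to equal $1$ on all these boxes. Let $\varrho$ be $1/(PL)$ times the sum of their indicator functions, each normalised to have mass $1$. Then $\|\varrho\|_1\ll1$.

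If the boxes around $z(i,l)$ and $z(j,l')$ meet, the last two coordinates give $l-l'\ll1$ and $x_i-x_j\ll1/L$. The coordinate $z_1$ then gives $\eta_i-\eta_j\ll1/(BL)$. Splitting the $(\eta,x)$-plane into cells and using Cauchy's inequality, we see that there are $O(L\cE)$ such pairs of boxes. Hence $\|\varrho\|_2^2\ll b\cE BL^2/P^2$, and
$$
\|\varrho\|_{12/11}\le\|\varrho\|_1^{5/6}\|\varrho\|_2^{1/6}\ll(b\cE BL^2/P^2)^{1/12}.
$$
By~\eqref{eq:const}, both $\cA\Phi_b$ and $\cA\Phi_{b/\nu}$ vary by a bounded factor on each box. Integrating~\eqref{eq:hl} against $\varrho$, and using H\"older's inequality with~\eqref{eq:high}, we get
$$
\Sigma_b\ll\Sigma_{b/\nu}+\nu^{12}\Bigl(\frac{\cE BL^2}{P^2}\Lambda^{10}\frac{b^2r_0^6}B\Bigr)^{1/12}.
$$
Here $b^2r_0^6/B\le B/R^6+1/(BR^2)$. Starting from $b=B$, after at most $1/\eps$ steps we reach $b<\nu$, where $\Sigma_b\ll\nu$. As $\eps$ is arbitrary, the result follows.
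\end{proof}

\subsection{Exponential sums with monomials}\label{sec:mon}

Fix $3/2<\alpha<2$ and suppose that
\begin{equation}\label{eq:range}
M^{30/17}\le Y\le M^{5/2},\qquad1\le H\le M^{5/11}Y^{-3/22}.
\end{equation}
For $h\sim H$, put $g_h(y)=hY(y/M)^\alpha$. We write
\begin{gather*}
T=HY,\qquad\lambda=T/M^2,\qquad\mu=T/M^3,\qquad V=\mu^{-1/3},\\
\sigma=(HT^{1/3})^{1/10},\qquad W=V\sigma,\qquad\Delta=(1+Y/M^2)^{1/18}.
\end{gather*}
Thus $g_h''\asymp\lambda$ and $-g_h'''\asymp\mu$ for $y\asymp M$. Since $\sigma^4=H^{8/15}Y^{2/15}$ and $W=MY^{-3/10}H^{-1/5}$, substituting~\eqref{eq:range} gives
\begin{equation}\label{eq:sizes}
\begin{gathered}
\min\{V,\lambda V,\sigma\}\ge M^{1/17},\qquad\sigma^6\le T^{1/3},\qquad W\le M^{1/2},\\
\lambda W^{3/2}\le M,\qquad H(\lambda+1/\lambda)\ll\sigma^4\Delta^{12}.
\end{gathered}
\end{equation}

A \emph{window of length $U$} is a smooth function $w\ge0$ of mass $1$, supported in $[0,2U]$, with $w^{(k)}\ll U^{-k-1}$ for every $k$. We put
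$$
S_w(h,y)=\Bigl|\sum_mw(m-y)\e(g_h(m))\Bigr|.
$$

\begin{lemma}\label{lem:trunc}
Let $U=V\tau$ with $\sigma^{1/2}\le\tau\le\sigma$, and let $\Lambda=W/U$. For any window $w$ of length $U$,
$$
\frac1{HM}\sum_{h\sim H}\int_M^{4M}\min\{US_w(h,y)^2,\Lambda\}\,dy\LL\Delta.
$$
\end{lemma}

\begin{proof}
We choose
$$
R=\lceil\sigma^2\tau^{-7/5}\rceil,\quad B=\lceil\tau^3R\rceil,\quad L=BR,\quad D=RU,\quad P=HU^2\lambda.
$$
Then $R\ge\sigma^{3/5}$, $B\ge\Lambda=\sigma/\tau$, and
\begin{equation}\label{eq:par}
\begin{gathered}
B\asymp\mu U^2D,\qquad L\asymp\sigma^4\tau^{1/5}\ll U^2\lambda,\qquad BL^2\asymp\sigma^{10}\tau^2=P,\\
B/R^6\asymp\Lambda^{-10},\qquad BR^2\asymp\sigma^6\tau^{-6/5}\ge\Lambda^{10}.
\end{gathered}
\end{equation}
Also, by~\eqref{eq:sizes}, we have $D\ll VT^{1/9}=o(M)$ and
\begin{equation}\label{eq:quartic}
\mu D^3U/M\asymp\sigma^6\tau^{-1/5}T^{-1/3}\le1.
\end{equation}

\emph{Step 1: Rational approximations.} Let $C$ be a large constant. Let $\cP$ be the set of triples $(h,a,q)$ with $h\sim H$ and $U/C<q\le U$, such that $a/q=g_h''(y_0)$ for some $y_0\in[M/2,4M]$. Then $\#\cP\ll P$.

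Given $h$ and $y$, the interval $J=g_h''([y-2D,y-D])$ has length $\asymp B/U^2$. By Dirichlet's theorem, the arcs $\{\beta:|q\beta-a|\le1/U\}$ with $q\le U$ cover $\R$. Suppose that $J$ meets an arc with $q\le CU/B$. Then $g_h''(y)-a/q\ll1/(qU)$, and so $1\le a\ll q\lambda$. These $y$ have measure $O(M/B)$ and contribute $O(1)$ to the average in the lemma.

For any other $y$, every arc meeting the middle third of $J$ has its centre in $J$. The arcs among them with $q\le U/C$ have total length
$$
\ll\sum_Q\frac{1+Q^2|J|}{QU}\ll\frac{|J|}C,
$$
where $Q$ runs dyadically from $CU/B$ to $U/C$ and the implied constants do not depend on $C$. The remaining arcs have length $O(U^{-2})$. Hence $y\in[y_0+D,y_0+2D]$ for $\gg B$ triples $(h,a,q)\in\cP$.

\emph{Step 2: Poisson summation.} Fix a triple in $\cP$, and let $y\in[y_0+D,y_0+2D]$. Let $a\bar a\equiv1\pmod q$ with $-q<\bar a\le0$, and put $\mu_0=-g_h'''(y_0)/6$. Up to an additive constant,
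$$
g_h(t)=f(t)+\beta t-\mu_0(t-y_0)^3+r(t),\qquad f(t)=\frac{at(t+q)}{2q},
$$
where $\beta$ depends only on the triple and $r$ is the Taylor remainder. On $[y,y+2U]$ we have $r^{(k)}\ll\mu D^{4-k}/M\ll U^{-k}$ for $k\ge1$, by~\eqref{eq:quartic}.

The function $\e(f(m))$ on $\Z$ has period $q$, and $f(m+k)=f(m)+f(k)+amk/q$. Therefore its Fourier coefficient at $\e(lm/q)$ is $c_0\e(-f(-\bar al))$, where $|c_0|=q^{-1/2}$ by Parseval's identity. Modulo $1$, $f(-\bar al)$ equals $\bar al^2/(2q)$ plus a linear function of $l$. Applying Poisson summation and shifting $l$ by $\fl{q\beta}$, we find that
\begin{gather*}
S_w(h,y)=q^{-1/2}\Bigl|\sum_{l\in\Z}\e(\xi l+\eta l^2/2)I_l\Bigr|,\\
I_l=\int w(t-y)\e(r(t))\,\e\Bigl(\frac{(l+\kappa)(t-y_0)}q-\mu_0(t-y_0)^3\Bigr)dt.
\end{gather*}
Here $\eta=-\bar a/q$, and $\xi\in\R$ and $\kappa\in[0,1)$ depend only on the triple.

Put $l_y=\fl{3\mu_0q(y-y_0)^2}\asymp L$ and substitute $t=y+Uu$. The amplitude $Uw(Uu)\e(r(t))$ has bounded derivatives in $u$. The remaining phase has first derivative $(l-l_y)U/q+O(B)$, second derivative of size $\asymp B$, and third derivative $O(B)$. If $|l-l_y|$ exceeds a large multiple of $B$, two integrations by parts give $I_l\ll|l-l_y|^{-2}$. For the other $l$, the stationary phase formula~\cite[Theorem~7.7.5]{Hor} gives
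$$
I_l=B^{-1/2}u_l\,\e\Bigl(\frac{2xR}{3L^{1/2}}(l+\kappa)^{3/2}\Bigr)+O(B^{-3/2}),
$$
where $u_l\ll1$, $u_{l+1}-u_l\ll1/B$, $u_l=0$ unless $l-l_y\ll B$, and
$$
x=\bigl(L/(3\mu_0q^3R^2)\bigr)^{1/2}\asymp1.
$$
Deleting $\kappa$ changes this phase by a function with derivative $O(R/L)=O(1/B)$, which we absorb into $u_l$. By Lemma~\ref{lem:G}(i),
$$
US_w(h,y)^2\ll1+\sum_{k\ll1}G_B(\varphi(l_y+kB+\cdot)),
$$
where $\varphi$ is given by~\eqref{eq:phi} with the parameters $\xi,\eta,x$.

Each value of $l_y$ comes from a set of $y$ of measure $O(D/L)$, and $PD\asymp HMB$. So by Step~1 the average in the lemma is
$$
\ll1+\frac1{PL}\sum_{\cP}\sum_{l\asymp L}\min\{G_B(\varphi(l+\cdot)),\Lambda\}\LL1+(\cE/P)^{1/12},
$$
where we have used Lemma~\ref{lem:model} and~\eqref{eq:par}. It remains to show that $\cE\LL P\Delta^{12}$.

\emph{Step 3: Close pairs.} Let $(h,a,q)$, $(h',a',q')$ be a pair counted by $\cE$. Put $\rho=a/q$, $\rho'=a'/q'$ and $\vartheta=1/(2-\alpha)>2$. As $\mu_0$ is proportional to $h^{-\vartheta}\rho^{1+\vartheta}$, we have
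\begin{equation}\label{eq:close}
(1+\vartheta)\log(\rho'/\rho)+3\log(q'/q)=\vartheta\log(h'/h)+O(1/L).
\end{equation}
In $\mathrm{SL}_2(\Z)$, define
$$
\begin{pmatrix}k_1&k_2\\k_3&k_4\end{pmatrix}=\begin{pmatrix}a'&*\\q'&\bar a'\end{pmatrix}\begin{pmatrix}a&*\\q&\bar a\end{pmatrix}^{-1}.
$$
Then $|k_3|=|q'\bar a-q\bar a'|\le U^2/(BL)$, and
$$
\rho'=\frac{k_1\rho+k_2}{k_3\rho+k_4},\qquad k_3\rho+k_4=\frac{q'}q,\qquad k_1-k_3\rho'=\frac q{q'}.
$$
For a fixed matrix, the left side of~\eqref{eq:close} is a function $\phi(\rho)$ on the interval where $\rho,\rho'\asymp\lambda$ and $q'/q\asymp1$. There $\phi'(\rho)=3k_3q/q'+O(1/\lambda)$.

Suppose first that $|k_3|\sim Z$, with $Z\lambda$ larger than a suitable constant. Then $|k_1|,|k_4|\asymp Z\lambda$ and $k_2k_3=k_1k_4-1\ne0$, so the divisor bound leaves $\LL(Z\lambda)^2$ matrices. Given the matrix, $h$ and $h'$, the condition~\eqref{eq:close} confines $\rho$ to an interval of length $O(1/(LZ))$. This contains $O(U^2/(LZ))$ fractions, as $Z\le U^2/L$. The contribution to $\cE$ is
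$$
\LL H^2\lambda^2U^2Z/L\le P^2/(BL^2)\ll P.
$$

Otherwise $k_1,k_4\ll1$, so only $O(1)$ matrices have $k_2k_3\ne0$. For these and for the identity, $(h,a,q)$ determines $a',q'$ and leaves $O(1+H/L)$ values of $h'$. They contribute $O(P\Delta^{12})$, by~\eqref{eq:sizes}.

The remaining matrices are triangular, with $k_1=k_4=1$ since $a,a',q,q'>0$. For them
$$
\phi(\rho)=(1+\vartheta)\log(1+k_2/\rho)\quad\text{or}\quad\phi(\rho)=(2-\vartheta)\log(1+k_3\rho).
$$
Thus $|\phi'|\asymp t/\lambda$, where $t=|k_2|/\lambda$ or $t=|k_3|\lambda$, respectively, and $t\ll1$. Each such matrix contributes
$$
\ll H^2\bigl(1+U^2\lambda/(Lt)\bigr)\ll PH/(Lt).
$$
The sum over $k_2$ and $k_3$ is $\LL PH(\lambda+1/\lambda)/L\ll P\Delta^{12}$, as required.
\end{proof}

We now remove the truncation.

\begin{lemma}\label{lem:mean}
Assume~\eqref{eq:range}. Let $\delta$ be a real function with $\delta'\ll Y/M^3$ on $[M,4M]$. For any interval $\cI\subseteq[M,2M]$,
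$$
\frac1H\sum_{h\sim H}\Bigl|\sum_{m\in\cI}\e(g_h(m)+h\delta(m))\Bigr|\LL\Delta M^{1/2}Y^{3/20}H^{1/10}.
$$
\end{lemma}

\begin{proof}
Fix a smooth $\omega\ge0$ of mass $1$ supported in $[0,1]$. Put $U_j=2^jV$ and $\omega_j(t)=\omega(t/U_j)/U_j$. Then $w_j=\omega_0*\dots*\omega_j$ is a window of length $U_j$, and $S_j=S_{w_j}$ satisfies
\begin{equation}\label{eq:sub}
S_{j+1}(h,y)\le\int\omega_{j+1}(t)S_j(h,y+t)\,dt.
\end{equation}
Let $j_0$ and $j_1$ be the least and greatest $j$ with $\sigma^{1/2}\le2^j\le\sigma$. For a large constant $C$, put
$$
\theta_j=\frac{CW^{1/2}}{U_j},\qquad E_j=\frac1{HM}\sum_{h\sim H}\int_M^{4M-2U_j}(S_j(h,y)-\theta_j)_+\,dy.
$$

We first show that $E_{j_0}\ll W^{-1/2}$. Write $\beta=g_h''(y)$. For $d\ll V$ and $t-y\ll V$, the $k$th derivative of $g_h(t+d)-g_h(t)-d\beta t$ is $O(V^{-k})$ for $k\ge1$. Squaring out and summing by parts twice, we get
$$
VS_0(h,y)^2\ll\sum_{|d|\le2V}(1+V\|d\beta\|)^{-2}.
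$$
Choose $q\le4V$ with $|q\beta-a|\le1/(4V)$. The terms with $q\nmid d$ have $\|d\beta\|\ge\|da/q\|/2$ and contribute $O(1)$. The others contribute $O(1/(V|q\beta-a|))$. Hence
$$
S_0(h,y)\ll\sum_{\substack{a/q,\ q\le4V\\|q\beta-a|\le1/(4V)}}V^{-1}|q\beta-a|^{-1/2},
$$
and the term of $a/q$ has integral $O(V^{3/2}/q)$ with respect to $y$.

Let $\tau=2^{j_0}$. By~\eqref{eq:sub}, $S_{j_0}(h,y)$ is at most a constant times the mean of $S_0$ over $[y,y+2V\tau]$. For $Q\ge V/\tau$, this mean involves $O(1+Q^2\tau/V^2)$ fractions with $q\sim Q$. So the fractions with $q\ge V/\tau$ contribute
$$
\ll\sum_Q\Bigl(1+\frac{Q^2\tau}{V^2}\Bigr)\frac{V^{1/2}}{Q\tau}\ll V^{-1/2},
$$
which is at most $\theta_{j_0}$ for large $C$. The other fractions have $1\le a\ll q\lambda$, and therefore
$$
E_{j_0}\ll\frac1M\sum_{q\le V/\tau}\lambda V^{3/2}\le\frac{V^{-1/2}}\tau\le W^{-1/2}.
$$

Next let $j_0\le j<j_1$. If $S_j>\theta_j/2$, then $U_jS_j^2\ge W/U_j$. By Lemma~\ref{lem:trunc}, this happens for a proportion $\LL\Delta U_j/W$ of the pairs $(h,y)$. Since $\theta_{j+1}=\theta_j/2$, convexity and~\eqref{eq:sub} give
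$$
(E_{j+1}-E_j)_+\LL\theta_j\Delta U_j/W\ll\Delta W^{-1/2}.
$$
Summing over $j$ and noting that $\theta_{j_1}\ll W^{-1/2}$, we see that the mean of $S_{j_1}$ over $h\sim H$ and $y\in[M,2M]$ is $\LL\Delta W^{-1/2}$.

Finally, on a window $h\delta$ varies by $O(\lambda W/M)=O(W^{-1/2})$. Hence
$$
\Bigl|\sum_{m\in\cI}\e(g_h(m)+h\delta(m))\Bigr|\le\int_{\cI}S_{j_1}(h,y)\,dy+O(W+MW^{-1/2}).
$$
As $W\le MW^{-1/2}=M^{1/2}Y^{3/20}H^{1/10}$, the result follows.
\end{proof}

\section{Proofs of main results}

Put $\gamma=1/c$ and $\alpha=2/c$. The equation $\fl{n^c}=sm^2$ is equivalent to
\begin{equation}\label{eq:ineq}
(sm^2)^\gamma\le n<(sm^2+1)^\gamma.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:asymp}}

Let $M_0=s^{-1/2}N^{c/2}$, so that $M_0\ge N^{1/2}$. Let $\psi(t)=t-\fl t-1/2$. As in~\cite[Section~4.1]{LSZ}, counting the integers $n$ in~\eqref{eq:ineq} gives
\begin{multline*}
Q_c(s;N)=\frac{s^{-1/2}N^{1-c/2}}{2-c}\\
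+\sum_{m\le M_0}\bigl(\psi(-(sm^2+1)^\gamma)-\psi(-(sm^2)^\gamma)\bigr)+O(1).
\end{multline*}
The error term we want is $M_0^{6/11}N^{3/22}\ge N^{9/22}$, so we may discard $m\le N^{2/5}$.

Cut the rest into $O(\log N)$ intervals $\cI\subseteq[M,2M]$ with $N^{2/5}\le M\le M_0$. Then $Y=(sM^2)^\gamma\le N$ satisfies~\eqref{eq:range}, because $\alpha\ge30/17$. For $i=0,1$, the function $\delta(y)=(sy^2+i)^\gamma-(sy^2)^\gamma$ has $\delta'\ll Y/M^3$. Put $H_0=M^{5/11}Y^{-3/22}\ge1$. Vaaler's approximation to $\psi$ (see~\cite[Lemma~3.1]{LSZ}) and Lemma~\ref{lem:mean} yield
\begin{align*}
\sum_{m\in\cI}\psi(-(sm^2+i)^\gamma)&\ll\frac M{H_0}+\sum_{1\le h\le H_0}\frac1h\Bigl|\sum_{m\in\cI}\e(h(sm^2+i)^\gamma)\Bigr|\\
&\LL M^{6/11}Y^{3/22}\bigl(1+(Y/M^2)^{1/18}\bigr).
\end{align*}
The last expression increases with both $M$ and $Y$. As $Y\le N\le M_0^2$, it is $O(M_0^{6/11}N^{3/22})$, which concludes the proof.

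\subsection{Proof of Theorem~\ref{thm:inf}}

Here the implied constants may depend on $s$. Let $f(y)=(sy^2)^\gamma$. For a large prime $q$, define $y_0$ by $f''(y_0)=2/q$. Then $y_0\asymp q^{1/(2-\alpha)}$, where $1/(2-\alpha)>9/2$. Choose $b\in\Z$ so that
$$
\phi(y)=f(y)-(y^2+by)/q
$$
satisfies $1/q\le\phi'(y_0)<2/q$. On $[y_0,2y_0]$ we have $-\phi''(y)\asymp(y-y_0)/(qy_0)$. Hence $\phi$ has a local maximum at a point $y_1$ with $y_1-y_0\asymp y_0^{1/2}$, and $-\phi''\asymp q^{-1}y_0^{-1/2}$ on $[y_1,y_1+y_0^{1/2}]$.

By Lemma~\ref{lem:Bur}, there is an integer $r$ with $0\le q\phi(y_1)-r\le q^{1/4+\eps}$ such that $b^2-4r$ is a quadratic residue modulo $q$. Then $\phi(y_2)=r/q$ for some $y_2$ with
$$
0\le y_2-y_1\ll q^{1/8+\eps}y_0^{1/4}.
$$
Choose an integer $m\in[y_2,y_2+q)$ for which $n=(m^2+bm+r)/q$ is an integer. Since $q\le y_0^{1/4}$, for small $\eps$ we have
$$
0\le n-f(m)=\phi(y_2)-\phi(m)\ll q^{1/8+\eps}y_0^{-1/4}=o(1/q).
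$$
The interval~\eqref{eq:ineq} has length $\asymp m^{\alpha-2}\asymp1/q$, so it contains $n$. Letting $q\to\infty$ gives infinitely many solutions.

\subsection{Proof of Theorem~\ref{thm:43}}

\subsubsection{Preliminaries}

The solutions with $n=m^{3/2}$ number $\fl{N^{1/3}}$. Let $Z(K)$ count the integer pairs with
\begin{equation}\label{eq:Z}
K<\sqrt m\le2K,\qquad m^{3/2}<n<(m^2+1)^{3/4}.
\end{equation}
It suffices to prove that $Z(K)=(3/2+o(1))K$, since we can then sum over $K=2^{-j}N^{1/3}$, $j\ge1$.

We identify $(t_1,t_2,t_3)\in\R^3$ with the polynomial $X^3+3t_1X^2+3t_2X+t_3$. The polynomials
$$
F=(X+t)^3-3m(X+t)+2n,\qquad t,m,n\in\Z,
$$
form the set $\cS=\{(t_1,t_2,t_3)\in\Z^3:t_3\equiv t_1t_2\bmod2\}$, of density $1/2$. Put $u_\beta F=F(X+\beta)$ and $a_K=\operatorname{diag}(1/K,1,K)$. With $v=t+\beta$, the point $a_Ku_\beta F$ is
$$
(x,y,z)=(v/K,\ v^2-m,\ KF(\beta)),
$$
and
\begin{equation}\label{eq:F}
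F(\beta)=2(n-m^{3/2})+(v-\sqrt m)^2(v+2\sqrt m).
\end{equation}

Let $\Omega_K$ be the set of points $(x,y,z)$ with $x>0$ and $0<y<1$ whose real parameters $m,n$ satisfy~\eqref{eq:Z}. By~\eqref{eq:F}, these sets are uniformly bounded, and they differ from
$$
\Omega=\{(x,y,z):1<x<2,\ 0<y<1,\ 0<4xz-3y^2<6\}
$$
only within distance $o(1)$ of its boundary. The integral of $2v$ over the $v>0$ with $0<v^2-m<1$ equals $1$. Therefore
\begin{equation}\label{eq:unfold}
\frac{Z(K)}K=\int_0^1\cN_K(\beta)\,d\beta,\qquad\cN_K(\beta)=\sum_{(x,y,z)\in\Omega_K\cap a_Ku_\beta\cS}2x.
\end{equation}
The function $\cN_K$ has period $1$.

\subsubsection{Evaluation of the main term}

Let $\mathrm{PSL}_2(\R)$ act in the usual way on the quadratics $3t_1X^2+3t_2X+t_3$. The group $G=\mathrm{PSL}_2(\R)\ltimes\R^3$ of affine maps contains $a_K$ and the unipotent subgroup $\{u_\beta\}$. The lattice $\Gamma=\Gamma(6)\ltimes(2\Z)^3$ preserves $\cS$ and contains $u_6$. Let $\mu_K$ be the uniform probability measure on the periodic orbit $\{a_Ku_\beta\Gamma\}$. We claim that $\mu_K$ tends to the invariant probability measure on $G/\Gamma$.

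The projection to $\mathrm{PSL}_2(\R)/\Gamma(6)$ has compact fibres. It maps our orbits to closed horocycles of length $\asymp K$, which become equidistributed by~\cite{Sar}. So any limit point $\mu$ of $\mu_K$ is a probability measure whose support projects onto the whole base. By Lemma~\ref{lem:MS}, the Lie algebra $\mathfrak h$ of its stabiliser projects onto $\mathfrak{sl}_2(\R)$.

As $\R^3$ is irreducible, $\mathfrak h\cap\R^3$ is $0$ or $\R^3$. In the first case $\mathfrak h$ is semisimple, so by Whitehead's lemma the corresponding connected group fixes a point of $\R^3$. This is impossible, because that group contains a conjugate of $\{u_\beta\}$, and $u_\beta$ adds $\beta$ to $t_1$. Hence the stabiliser is $G$, which proves the claim.

For a continuous compactly supported $\phi$, the function $\sum_{F\in\cS}\phi(gF)$ is continuous on $G/\Gamma$. Integrating over the fibres shows that its mean is $\frac12\int\phi$. Approximating $2x\mathbf 1_{\Omega_K}$ from above and below by such $\phi$, we find that the upper and lower limits of
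$$
\int_0^1\min\{\cN_K(\beta),\Lambda\}\,d\beta\qquad(K\to\infty)
$$
both tend to $\frac12\int_\Omega2x\,dx\,dy\,dz=3/2$ as $\Lambda\to\infty$.

\subsubsection{Concluding the proof}

By~\eqref{eq:unfold}, it remains to show that, uniformly in large $K$,
\begin{equation}\label{eq:tail}
\int_{\{\beta\in[0,1]:\ \cN_K(\beta)>\Lambda\}}\cN_K(\beta)\,d\beta\ll\Lambda^{-1/4}.
\end{equation}
Choose $q\le K^{1/2}$ with $|q\beta-a|\le K^{-1/2}$, and define $Y(\beta)\ge1/2$ by
$$
1/Y(\beta)=q^2/K+K(q\beta-a)^2.
$$

Give the linear polynomials the orthonormal basis $K^{1/2}(X-\beta)$, $K^{-1/2}$. The integer ones form a unimodular lattice, in which $\ell_1=qX-a$ has length $Y(\beta)^{-1/2}$. Complete $\ell_1$ to a basis $\ell_1,\ell_2$. In the symmetric square, the integer basis $\ell_1^2,\ell_1\ell_2,\ell_2^2$ has Gram--Schmidt lengths of orders $1/Y(\beta)$, $1$, $Y(\beta)$. Any two polynomials counted in $\cN_K(\beta)$ differ by an integer quadratic of bounded length. Hence $\cN_K(\beta)\ll Y(\beta)$.

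If some $F$ is counted, then $F(a/q)>0$ by~\eqref{eq:F}, applied with $a/q$ in place of $\beta$. Taylor's formula at $\beta$ gives
$$
q^{-3}\le F(a/q)\ll1/K+K(\beta-a/q)^2=\frac1{q^2Y(\beta)}.
$$
Also $q^2F(a/q)\equiv a^3/q\pmod1$. So if $Y(\beta)\sim Y$ and $\cN_K(\beta)\ne0$, then
$$
Y\ll q\le(K/Y)^{1/2},\qquad\|a^3/q\|\ll1/Y,\qquad|\beta-a/q|\le\frac1{q(KY)^{1/2}}.
$$

We have $\sum_{a\bmod q}\e(ka^3/q)\ll q^{2/3}\gcd(k,q)^{1/3}$, see~\cite[Theorem~4.2]{Vau}. By the Erd\H os--Tur\'an inequality, each $q$ therefore admits $\ll q/Y+q^{3/4}\ll qY^{-1/4}$ values of $a$. The $\beta$ with $Y(\beta)\sim Y$ thus contribute
$$
\ll Y\sum_{q\le(K/Y)^{1/2}}\frac{qY^{-1/4}}{q(KY)^{1/2}}\le Y^{-1/4}.
$$
Summing over dyadic $Y\gg\Lambda$ gives~\eqref{eq:tail} and completes the proof.

\end{document}
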